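\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Bes}{\dot B^0_{\infty,\infty}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\qed}{\null\hfill\rule{4pt}{5pt}\medskip}

\title{A short proof of well-posedness for Hall-magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the local well-posedness theorem and the blow-up criterion of Chae, Degond and Liu for resistive Hall-MHD, with or without viscosity. Its core is one $L^2$ inequality for the high frequency part of the solution, which replaces the higher order commutator estimates. It covers all real Sobolev indices $s>5/2$ and also yields global existence for small data in the viscous case.
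\end{abstract}

\noindent{\bf Key words:} Hall-MHD, well-posedness, blow-up criterion, energy method

\medskip
\noindent{\bf AMS Subject classification:} 35Q35, 76W05, 35A01, 35B44

\section{Introduction}

This note concerns the Cauchy problem for the incompressible resistive Hall-magneto\-hydro\-dynamics (Hall-MHD) equations. The model goes back to Lighthill \cite{Lig}. Its derivation from two-fluid and kinetic equations, together with global weak solutions on the torus, is in \cite{ADFL}. Chae, Degond and Liu \cite{CDL} proved local well-posedness in $H^m(\R^3)$ for integers $m>5/2$, with a blow-up criterion. They differentiate the system $m$ times, control four groups of terms by Moser-type commutator and product inequalities, and obtain the solution by compactness. Chae, Wan and Wu \cite{CWW} reached real indices and fractional resistivity, for divergence free magnetic fields, by applying Bony's decomposition \cite{Bony} to the nonlinear terms. Rougher data are treated in the viscous case in \cite{Dai,DT}, and other blow-up criteria are proved in \cite{CL,DO}.

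Our purpose is to prove the main theorem of \cite{CDL} with less. We never differentiate the equations, and we treat the four nonlinear terms as a single bilinear map. We estimate only the energy carried by frequencies above a threshold $\lambda$. Two low frequencies cannot feed this energy, and the remaining interactions are handled by the Cauchy--Schwarz inequality and the mean value theorem. Integrating over $\lambda$ produces the $H^s$ estimate. No Moser, Kato--Ponce or Gagliardo--Nirenberg inequality, no paraproduct and no compactness argument is needed. Since the computation takes place in $L^2$, it is also valid for the $H^s$ solution itself, so the blow-up criterion requires no further regularization. Apart from Plancherel's, Picard's and Gronwall's theorems, we only borrow the fact that $H^\sigma(\R^3)$ is an algebra embedded in $L^\infty$ for $\sigma>3/2$.

The individual devices have predecessors. The cancellation in the Hall term is the one used in \cite{ADFL,CDL}. Writing a commutator as an average of increments is due to Friedrichs \cite{Fri}; see also \cite{CET}. Our splitting into two frequency ranges is a rudimentary form of Bony's. Weighted sums of high frequency energies, with the same observation on supports, appear for the Navier--Stokes equations in \cite[Section 3]{Ri}. There the cutoff is sharp, and the coefficient obtained is not controlled by the Lipschitz norm; we neither use nor vouch for the regularity claims of that preprint. The construction by Fourier truncation and an $L^2$ Cauchy estimate follows \cite{MB,FMRR,CWW}. The logarithmic inequality of Lemma \ref{lem:log} and its proof are standard \cite{BKM,KOT,DO}. Our contribution is the short route to the Sobolev estimate in Lemma \ref{lem:Q} and Proposition \ref{prop:main}.

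Section \ref{sec:main} states the results: Theorem \ref{thm:local} on local solutions and blow-up, and Theorem \ref{thm:small} on small data. Both are proved in Section \ref{sec:proof}.

\section{Statement of the main results}
\label{sec:main}

For a viscosity $\nu\ge0$, the system on $\R^3$ is
\begin{align}
&\partial_t u+u\cdot\nabla u+\nabla p=(\nabla\times B)\times B+\nu\Delta u,\qquad \nabla\cdot u=0, \label{eq:u}\\
&\partial_t B-\nabla\times(u\times B)+\nabla\times((\nabla\times B)\times B)=\Delta B, \label{eq:B}
\end{align}
with $(u,B)|_{t=0}=(u_0,B_0)$. As in \cite{CDL}, $B_0$ need not be divergence free.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$, and $\|\cdot\|_\infty$ for the norm of $L^\infty$. With $\Lambda=(-\Delta)^{1/2}$ and $\sigma>0$, we set $\|f\|_{H^\sigma}^2=\|f\|^2+\|\Lambda^\sigma f\|^2$. Fix a smooth radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\lambda>0$, let $S_\lambda$ be the Fourier multiplier with symbol $\chi(\xi/\lambda)$. The homogeneous Besov norm is
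$$
\|f\|_{\Bes}=\sup_{k\in\mathbb Z}\|\Delta_kf\|_\infty,\qquad \Delta_k=S_{2^k}-S_{2^{k-1}}.
$$
The statements below are unaffected if these norms are replaced by equivalent ones.

\begin{theorem}\label{thm:local}
Let $s>5/2$ be real, $\nu\ge0$, and $u_0,B_0\in H^s(\R^3)$ with $\nabla\cdot u_0=0$.
\begin{itemize}
\item[(i)] For some $T>0$ depending only on $s$, $\|u_0\|_{H^s}$ and $\|B_0\|_{H^s}$, the problem \eqref{eq:u}--\eqref{eq:B} has exactly one solution with
\begin{equation}\label{eq:class}
u,B\in L^\infty(0,T;H^s)\cap \mathrm{Lip}(0,T;H^{s-2}).
\end{equation}
This solution belongs to $C([0,T];H^s)$.
\item[(ii)] On the maximal interval of existence $[0,T_{\max})$, put $\omega=\nabla\times u$ and
\begin{align*}
X&=1+\|u\|_{H^s}^2+\|B\|_{H^s}^2,\\
A&=\|\omega\|_{\Bes}+\frac{1+\|u\|_\infty^2+\|B\|_\infty^2+\|\nabla B\|_\infty^2}{1+\log(1+\|u\|_\infty+\|B\|_\infty+\|\nabla B\|_\infty)}.
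\end{align*}
For any finite $T^*\in(0,T_{\max}]$, the following are equivalent:
\begin{itemize}
\item[(a)] $X(t)<\infty$ for all $t<T^*$, and $\limsup_{t\to T^*}X(t)=\infty$;
\item[(b)] $\int_0^tA\,dt'<\infty$ for all $t<T^*$, and $\int_0^{T^*}A\,dt'=\infty$;
\item[(c)] $T^*=T_{\max}$.
\end{itemize}
\end{itemize}
\end{theorem}

\noindent
For integer $s$, this contains \cite[Theorem 2.2]{CDL}. The same estimate gives the next result, which contains \cite[Theorem 2.3]{CDL}.

\begin{theorem}\label{thm:small}
Assume in addition that $\nu>0$. There is $K=K(s,\nu)>0$ such that, if $\|u_0\|_{H^s}+\|B_0\|_{H^s}<K$, then $T_{\max}=\infty$ and $u,B\in L^\infty(\R_+;H^s)\cap \mathrm{Lip}(\R_+;H^{s-2})$.
\end{theorem}

\section{Proofs of the main results}
\label{sec:proof}

Constants $C$ depend only on $s$ and $\chi$. Let $U=(u,B)$, $U_0=(u_0,B_0)$ and $\mathcal DU=(\nu\Delta u,\Delta B)$. For pairs of vector fields $V=(V_1,V_2)$ and $Z=(Z_1,Z_2)$, define
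$$
Q(V,Z)=\Big(-V_1\cdot\nabla Z_1+(\nabla\times Z_2)\times V_2,\ \ \nabla\times\big((Z_1-\nabla\times Z_2)\times V_2\big)\Big).
$$
This bilinear map commutes with the translations $\tau_yf=f(\cdot-y)$. The algebra property of $H^{r-1}$ gives
\begin{equation}\label{eq:alg}
\|Q(V,Z)\|_{H^{r-2}}\le C_r\|V\|_{H^r}\|Z\|_{H^r},\qquad r>5/2.
\end{equation}
For $1\le n\le\infty$, let $\Pi_n$ be the orthogonal projection of $L^2$ onto the pairs whose first component is divergence free and whose spectrum (Fourier support) lies in $\{|\xi|\le n\}$. We study
\begin{equation}\label{eq:En}
\partial_tU=\mathcal DU+\Pi_nQ(U,U),\qquad U=\Pi_nU. \tag{$E_n$}
\end{equation}
The system $(E_\infty)$ is \eqref{eq:u}--\eqref{eq:B} with the pressure eliminated. Solutions are always taken in the class \eqref{eq:class}. By interpolation they are continuous in $H^r$ for $r<s$, and so by \eqref{eq:alg} they are $C^1$ with values in $L^2$.

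We use the abbreviations
\begin{gather*}
M(U)=\|u\|_\infty+\|\nabla B\|_\infty,\qquad a(U)=\|\nabla U\|_\infty+M(U)^2,\\
N_U(\Phi)=\|\nabla U\|_\infty\|\Phi\|+M(U)\|\nabla\Phi_2\|.
\end{gather*}
Sobolev's embedding gives $a(U)\le C(\|U\|_{H^s}+\|U\|_{H^s}^2)$. Young's inequality gives, for $h\ge0$,
\begin{equation}\label{eq:young}
C\,h\,N_U(\Phi)\le\tfrac12\|\nabla\Phi_2\|^2+C'a(U)\,h^2\qquad\text{whenever }\|\Phi\|\le h.
\end{equation}
The first lemma collects the remaining properties of the nonlinearity that we need.

\begin{lemma}\label{lem:Q}
For $U,V,Z,\Phi\in H^s$ and $y\in\R^3$,
\begin{align}
\langle Q(V,Z),Z\rangle&=0\quad\text{if }\nabla\cdot V_1=0, \label{eq:skew}\\
|\langle Q(V,U),\Phi\rangle|&\le C\,\|V\|\,N_U(\Phi), \label{eq:Qa}\\
|\langle Q(U-\tau_yU,Z),\Phi\rangle|&\le C\,|y|\,\|Z\|_{H^1}\,N_U(\Phi). \label{eq:Qb}
\end{align}
\end{lemma}

\pf{Proof}
Put $J=\nabla\times Z_2$. Moving the outer curl onto $\Phi_2$, we have
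$$
\langle Q(V,Z),\Phi\rangle=\int_{\R^3}\Big[(-V_1\cdot\nabla Z_1+J\times V_2)\cdot\Phi_1+\big((Z_1-J)\times V_2\big)\cdot(\nabla\times\Phi_2)\Big]dx.
$$
For $\Phi=Z$ the triple products cancel pointwise. What remains is $-\frac12\int V_1\cdot\nabla|Z_1|^2dx$, and \eqref{eq:skew} follows. In general, the integrand is bounded by
$$
C\,|V|\,|\nabla Z|\,|\Phi|+C\,|V_2|\,(|Z_1|+|\nabla Z_2|)\,|\nabla\Phi_2|.
$$
With $Z=U$, the Cauchy--Schwarz inequality gives \eqref{eq:Qa}. With $V=U-\tau_yU$ it gives \eqref{eq:Qb}, because $|V|\le|y|\,\|\nabla U\|_\infty$ and $|V_2|\le|y|\,\|\nabla B\|_\infty$. \qed

Pairing \eqref{eq:En} with $U$ and using \eqref{eq:skew}, we get the energy identity
\begin{equation}\label{eq:energy}
\frac d{dt}\|U\|^2+2\nu\|\nabla u\|^2+2\|\nabla B\|^2=0.
\end{equation}
We now do the same with the high frequency part of $U$.

\begin{proposition}\label{prop:main}
Let $1\le n\le\infty$, and let $U$ solve \eqref{eq:En} on $[0,T]$. Then $U\in C([0,T];H^s)$ and, for $0\le t\le T$,
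\begin{equation}\label{eq:main}
\|U(t)\|_{H^s}^2+\int_0^t\big(2\nu\|\nabla u\|_{H^s}^2+\|\nabla B\|_{H^s}^2\big)dt'\le\|U(0)\|_{H^s}^2+C\int_0^ta(U)\,\|\nabla U\|_{H^{s-1}}^2dt'.
\end{equation}
\end{proposition}

\pf{Proof}
Let $P_\lambda=I-S_\lambda$, a self-adjoint contraction of $L^2$. We have $S_\lambda=\int\rho_\lambda(y)\tau_y\,dy$, where $\rho_\lambda=\lambda^3\rho(\lambda\,\cdot)$ and $\rho$ is a fixed Schwartz function. In particular, $S_\lambda$ is bounded on $L^\infty$ uniformly in $\lambda$. Fix $\lambda>0$ and set
$$
W=P_\lambda U,\qquad U^\flat=S_{\lambda/4}U,\qquad U^\sharp=P_{\lambda/4}U,\qquad h_\lambda=4\lambda^{-1}\|U^\sharp\|_{H^1}.
$$
The spectrum of $U^\flat$ lies in $\{|\xi|\le\lambda/2\}$, so that of $Q(U^\flat,U^\flat)$ lies in $\{|\xi|\le\lambda\}$. Thus $P_\lambda$ annihilates both. The spectrum of $U^\sharp$ lies in $\{|\xi|\ge\lambda/4\}$. Hence
$$
W=P_\lambda U^\sharp,\qquad \|W\|\le\|U^\sharp\|\le h_\lambda,\qquad P_\lambda Q(U,U)=P_\lambda Q(U,U^\sharp)+P_\lambda Q(U^\sharp,U^\flat).
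$$
Since $P_\lambda Q(U,U^\sharp)-Q(U,W)=Q(U,S_\lambda U^\sharp)-S_\lambda Q(U,U^\sharp)$ and $Q$ commutes with translations, we arrive at the key identity
\begin{equation}\label{eq:key}
P_\lambda Q(U,U)=Q(U,W)+P_\lambda Q(U^\sharp,U^\flat)+\int_{\R^3}\rho_\lambda(y)\,Q(U-\tau_yU,\tau_yU^\sharp)\,dy.
\end{equation}
Take the scalar product with $W$. The three terms on the right match the three parts of Lemma \ref{lem:Q}. The first vanishes by \eqref{eq:skew}. By \eqref{eq:Qa}, the second is at most
$$
C\|U^\sharp\|\,N_{U^\flat}(P_\lambda W)\le Ch_\lambda N_U(W).
$$
By \eqref{eq:Qb} and $\int|y||\rho_\lambda|\,dy=C/\lambda$, the third is also at most $Ch_\lambda N_U(W)$. Now $\partial_tW=\mathcal DW+\Pi_nP_\lambda Q(U,U)$ and $W=\Pi_nW$, so \eqref{eq:young} yields
\begin{equation}\label{eq:tail}
\frac d{dt}\|P_\lambda U\|^2+2\nu\|P_\lambda\nabla u\|^2+\|P_\lambda\nabla B\|^2\le C\,a(U)\,h_\lambda^2.
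\end{equation}

It remains to integrate over $\lambda$. For $\sigma>0$, Plancherel's theorem and the substitution $\lambda\to|\xi|\lambda$ give
\begin{equation}\label{eq:norm}
\int_0^\infty\|P_\lambda f\|^2\lambda^{2\sigma-1}d\lambda=c_\sigma\|\Lambda^\sigma f\|^2,\qquad c_\sigma=\int_0^1\big(1-\chi(e/\lambda)\big)^2\lambda^{2\sigma-1}d\lambda\in(0,\infty),
\end{equation}
where $e$ is any unit vector. Taking $\sigma=s-1$, we find
$$
\int_0^\infty h_\lambda^2\,\lambda^{2s-1}d\lambda=C\big(\|\Lambda^{s-1}U\|^2+\|\Lambda^sU\|^2\big)\le C\|\nabla U\|_{H^{s-1}}^2.
$$
Integrate \eqref{eq:tail} over $[0,t]$, and then against $c_s^{-1}\lambda^{2s-1}d\lambda$, using Tonelli's theorem. Adding the time integral of \eqref{eq:energy} gives \eqref{eq:main}.

Finally, \eqref{eq:tail} bounds $\sup_t\|P_\lambda U(t)\|^2$ by $\|P_\lambda U(0)\|^2+C\int_0^Ta(U)h_\lambda^2\,dt$, which is integrable against $\lambda^{2s-1}d\lambda$. As $U$ is continuous in $L^2$, dominated convergence in \eqref{eq:norm} shows that it is continuous in $H^s$. \qed

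The next lemma provides both uniqueness and the convergence of the approximations.

\begin{lemma}\label{lem:diff}
Let $1\le n\le n'\le\infty$. Let $U$ and $U'$ solve $(E_n)$ and $(E_{n'})$ on $[0,T]$, with $H^s$ norms at most $R$. Then
$$
\sup_{[0,T]}\|U-U'\|^2\le C_{R,T}\big(\|U(0)-U'(0)\|^2+n^{4-2s}\big),
$$
where the last term is zero if $n=\infty$.
\end{lemma}

\pf{Proof}
The difference $W=U-U'$ satisfies $W=\Pi_{n'}W$ and
$$
\partial_tW=\mathcal DW+\Pi_{n'}\big(Q(U,W)+Q(W,U')\big)-F,\qquad F=(\Pi_{n'}-\Pi_n)Q(U,U).
$$
By \eqref{eq:alg}, $\|F\|\le CR^2n^{2-s}$. Pair the equation with $W$, and use \eqref{eq:skew}, \eqref{eq:Qa} and \eqref{eq:young} with $h=\|W\|$. This gives $\frac d{dt}\|W\|^2\le C(1+a(U'))\|W\|^2+\|F\|^2$, and Gronwall's lemma concludes. \qed

For the blow-up criterion we need a classical inequality, whose proof we include.

\begin{lemma}\label{lem:log}
If $u\in H^s$ is divergence free and $X\ge1+\|u\|_{H^s}^2$, then
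$$
\|\nabla u\|_\infty\le C+C\|\omega\|_{\Bes}(1+\log X).
$$
\end{lemma}

\pf{Proof}
We have $\nabla u=\nabla(-\Delta)^{-1}\nabla\times\omega$. The symbol of this operator is homogeneous of degree $0$ and smooth away from the origin. On the spectrum of $\Delta_k\omega$, it therefore acts as convolution with an $L^1$-normalized dilate of one fixed Schwartz function. Hence $\|\Delta_k\nabla u\|_\infty\le C\|\omega\|_{\Bes}$. On the other hand, the Cauchy--Schwarz inequality in $\xi$ gives
$$
\|\Delta_k\nabla u\|_\infty\le C2^{5k/2}\min(1,2^{-ks})\|u\|_{H^s}\le C2^{-\delta|k|}X,\qquad\delta=\min(\tfrac52,s-\tfrac52).
$$
Sum over $k$, using the first bound for $|k|\le\delta^{-1}\log_2X$ and the second otherwise. \qed

\pf{Proof of Theorem \ref{thm:local}}
For any solution of \eqref{eq:En}, estimate \eqref{eq:main} shows that $X=1+\|U\|_{H^s}^2$ satisfies
\begin{equation}\label{eq:X}
X(t)\le X(0)+C\int_0^ta(U)X\,dt'\le X(0)+C_0\int_0^tX^2dt'.
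\end{equation}

(i) Let $n<\infty$. All Sobolev norms are equivalent on the range of $\Pi_n$, so \eqref{eq:En} is an ordinary differential equation there, with a locally Lipschitz right-hand side. Picard's theorem gives a solution $U^n$ with $U^n(0)=\Pi_nU_0$, and it is global by \eqref{eq:energy}. Put
\begin{equation}\label{eq:T}
X_0=1+\|U_0\|_{H^s}^2,\qquad T=\frac1{2C_0X_0}.
\end{equation}
Comparing \eqref{eq:X} with $y'=C_0y^2$, we obtain $1+\|U^n\|_{H^s}^2\le2X_0$ on $[0,T]$.

By Lemma \ref{lem:diff}, the sequence $U^n$ converges in $C([0,T];L^2)$ to some $U=\Pi_\infty U$. This limit obeys the same $H^s$ bound, by Fatou's lemma in $\xi$. By interpolation, the convergence holds in $C([0,T];H^r)$ for $5/2<r<s$. Moreover $\|(\Pi_\infty-\Pi_n)Q(U^n,U^n)\|=O(n^{2-s})$. So \eqref{eq:alg} lets us pass to the limit in $L^2$ in the integrated equation:
$$
U(t)=U_0+\int_0^t\big(\mathcal DU+\Pi_\infty Q(U,U)\big)dt'.
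$$
The integrand is bounded in $H^{s-2}$, so $U$ is a solution in the class \eqref{eq:class}. Uniqueness is Lemma \ref{lem:diff} with $n=n'=\infty$, and continuity in $H^s$ is part of Proposition \ref{prop:main}.

\smallskip
(ii) Sobolev's embedding gives $A\le CX$, so $X$ and $A$ are bounded on compact subintervals of $[0,T_{\max})$. Thus the first halves of (a) and (b) always hold, and the second halves both fail if $T^*<T_{\max}$.

Suppose now that $T^*=T_{\max}<\infty$. Restarting the solution at a time $t<T^*$ and using \eqref{eq:T}, we get $T^*-t\ge1/(2C_0X(t))$. Therefore $X(t)\to\infty$ as $t\to T^*$, which proves (a). The denominator in $A$ is at most $C(1+\log X)$, so
$$
1+\|u\|_\infty^2+\|\nabla B\|_\infty^2\le CA\,(1+\log X).
$$
Together with Lemma \ref{lem:log}, this gives $a(U)\le CA\,(1+\log X)$. Let $Y(t)$ be the middle member of \eqref{eq:X}. Then $X\le Y$ and $Y'\le CA\,Y(1+\log Y)$, whence
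$$
1+\log X(t)\le(1+\log X(0))\exp\Big(C\int_0^tA\,dt'\Big).
$$
Since the left side tends to infinity as $t\to T^*$, (b) follows. \qed

\begin{remark}
The quantity $a(U)$ does not contain $\|B\|_\infty$. The same proof therefore gives (ii) with $\|B\|_\infty$ deleted from the numerator and the denominator of $A$.
\end{remark}

\pf{Proof of Theorem \ref{thm:small}}
Let $\mu=\min(1,2\nu)$. For $t<T_{\max}$, estimate \eqref{eq:main} shows that $\int_0^t\|\nabla U\|_{H^s}^2dt'$ is finite and that
$$
\|U(t)\|_{H^s}^2+\int_0^t\Big(\mu-C_1\big(\|U\|_{H^s}+\|U\|_{H^s}^2\big)\Big)\|\nabla U\|_{H^s}^2\,dt'\le\|U_0\|_{H^s}^2.
$$
Choose $K>0$ with $C_1(2K+4K^2)\le\mu$. If $\|U\|_{H^s}\le2K$ on $[0,t]$, then $\|U(t)\|_{H^s}\le\|U_0\|_{H^s}<K$. By continuity, $\|U\|_{H^s}<K$ on all of $[0,T_{\max})$, and Theorem \ref{thm:local}(ii) forces $T_{\max}=\infty$. The equation and \eqref{eq:alg} then bound $\partial_tU$ in $L^\infty(\R_+;H^{s-2})$. \qed

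\end{document}
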